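# An exact H theorem for the total correlation in the quantum Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of isolated spin chains indicate that the total correlation grows roughly monotonically towards a constrained maximum. We prove an exact law of this kind for the transverse-field Ising chain, at every coupling strength and for every initial spin configuration. When the one-site states are read out after an exponentially distributed waiting time, they obey a closed classical master equation with nonnegative rates. On the infinite chain the resulting total correlation increases strictly with the mean waiting time and converges to the constrained maximum. On a ring of $N$ sites it increases strictly up to times of order $N/\ln N$, and its final value lies within $O(1/N)$ of the maximum. For a single initial excitation this maximum is extensive, which corrects an earlier logarithmic value. We also show that no time window of vanishing relative width gives such a law.

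## 1. Introduction

The entropy of an isolated quantum system is conserved, yet its small parts relax as if they were coupled to a reservoir [4]. The entropy acquired by the individual sites is balanced by correlations among them. These are measured by the total correlation [5]

$$
\mathbf C(t)=\sum_n S[\rho_n(t)]-S[\rho(t)],
$$

where $S$ is the von Neumann entropy and $\rho_n$ is the state of site $n$.

Li and Sun proposed this quantity as an indicator of irreversibility in the XX chain [2]. Kang and Li considered the Ising chain with one initial excitation [1]. They reported an approximately increasing curve, smoothed it over a short time window, and compared it with the maximum allowed by the number of excitations. Li and Wu found similar behavior for three-level systems [3]. In these works the increase is approximate and is observed numerically for particular initial states.

Rigorous results on isolated systems address related questions. They establish equilibration at most late times [6–8], or compare the entropies before and after an operation [9]. A predominant increase of the Boltzmann entropy has been obtained for random Hamiltonians and randomly oriented macro spaces [10]. We know of no proof that the total correlation of a local Hamiltonian, in any coarse-grained form, increases throughout the relaxation.

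Here we give such a proof for the Ising chain. The coarse-graining is an average over a waiting time with density $e^{-t/\tau}/\tau$. This weight is familiar from Zubarev's method [11], and it also gives the steady state under stochastic resetting [12–14]. Since the exponential law is self-decomposable [15], the entropy of the averaged *full* state always grows with $\tau$. That fact does not control the one-site entropies, because the marginals need not evolve autonomously by a stochastic map. Our main step is to show that in the Ising chain they do, without any weak-coupling, Markov or molecular-chaos approximation.

Section 2 solves the averaged local dynamics, and Sec. 3 derives the master equation. Section 4 obtains the H theorem and its end point. Section 5 treats finite rings and the initial state of Ref. [1]. Section 6 shows that narrow windows fail, and Sec. 7 concludes.

## 2. Local dynamics of the Ising chain

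We take

$$
H=\sum_n \frac{\omega}{2}\sigma_n^z+J\sigma_n^x\sigma_{n+1}^x,\qquad \omega,J>0, \tag{1}
$$

and the initial state $\bigotimes_n(1+m_n\sigma_n^z)/2$ with $|m_n|\le1$. We call this state a *configuration* if every $m_n=\pm1$. On a finite ring we consider only configurations. Parity symmetry keeps each $\rho_n(t)$ diagonal, so its entropy is $\mathcal S(m_n(t))$. Here $m_n(t)=\langle\sigma_n^z(t)\rangle$, $\mathcal S(m)=h(\frac{1+m}{2})$, and $h$ is the binary entropy.

The free-fermion solution is standard [16,17]. The Majorana operators $a_n=\sigma_n^x\prod_{j<n}\sigma_j^z$ and $b_n=\sigma_n^y\prod_{j<n}\sigma_j^z$ give $\sigma_n^z=-ia_nb_n$ and

$$
\dot a_n=-\omega b_n+2Jb_{n-1},\qquad \dot b_n=\omega a_n-2Ja_{n+1}.
$$

Put $f_k=\omega-2Je^{-ik}$ and $\varepsilon_k=|f_k|$. Let $c$ and $s$ be the real convolution matrices with symbols $\cos\varepsilon_kt$ and $f_k\sin(\varepsilon_kt)/\varepsilon_k$. Then $a(t)=ca-sb$ and $b(t)=s^Ta+cb$.

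Initially $\langle a_ja_l\rangle=\langle b_jb_l\rangle=\delta_{jl}$ and $\langle-ia_jb_l\rangle=m_j\delta_{jl}$. The $aa$ and $bb$ contributions to $m_n(t)$ cancel because $cs=sc$. What remains is

$$
m_n(t)=\sum_jG_{n-j}(t)\,m_j,\qquad G_n=c_n^2+s_ns_{-n}. \tag{2}
$$

The Cauchy–Schwarz inequality and Parseval's identity give $\sum_n|G_n|\le1$.

Write $f,\varepsilon$ for the values at $k$, and $f',\varepsilon'$ for those at $k+q$. The Fourier transform of $G$ is

$$
\hat G_q(t)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\Big[\cos\varepsilon t\cos\varepsilon't+\mathrm{Re}(ff')\frac{\sin\varepsilon t}{\varepsilon}\frac{\sin\varepsilon't}{\varepsilon'}\Big]. \tag{3}
$$

On a ring, a configuration has a definite parity, which fixes periodic or antiperiodic fermion boundary conditions. The integral then becomes an average over $N$ equally spaced momenta.

With $\cos\varphi=\mathrm{Re}(ff')/\varepsilon\varepsilon'$, the integrand equals

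$$
\tfrac{1+\cos\varphi}{2}\cos[(\varepsilon-\varepsilon')t]+\tfrac{1-\cos\varphi}{2}\cos[(\varepsilon+\varepsilon')t]. \tag{4}
$$

Thus $\hat G_q(t)=\int\cos\nu t\,d\mu_q(\nu)$ for a probability measure $\mu_q$ on $[0,2\Lambda]$, where $\Lambda=\omega+2J$.

Now define the coarse-grained magnetization

$$
\bar m_n(\tau)=\int_0^\infty\frac{dt}{\tau}\,e^{-t/\tau}m_n(t).
$$

Its mode $q$ is the initial one multiplied by

$$
R(q,\tau)=\int\frac{d\mu_q(\nu)}{1+\nu^2\tau^2}>0. \tag{5}
$$

We evaluate $R$ on the infinite chain, using the notation

$$
\begin{gathered}
z=\tau^{-2},\qquad \lambda=\sin^2(q/2),\qquad \alpha=4\omega^2,\qquad \beta=16J^2,\\
P=z+\alpha+\beta,\qquad Q=\sqrt{P^2-4\alpha\beta(1-\lambda)},\qquad g=\frac{2\beta}{P+Q}.
\end{gathered}
$$

The time average of (4) is $z[z+\varepsilon^2+\varepsilon'^2+2\mathrm{Re}(ff')]/D$, where $D=[z+(\varepsilon-\varepsilon')^2][z+(\varepsilon+\varepsilon')^2]$. With $x=-\cos(k+q/2)$ and $W=\alpha\beta\lambda$, expansion gives

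$$
D=zP+2z\sqrt{\alpha\beta}\,x\cos\tfrac q2+W(1-x^2),
$$

and the numerator is $D-\beta(z+\alpha\lambda)(1-x^2)$. Hence

$$
1-R=\beta(z+\alpha\lambda)\int\frac{dk}{2\pi}\frac{1-x^2}{D}. \tag{6}
$$

Let $\lambda>0$. Since $D>0$ at $x=\pm1$, its roots can be written as $\cosh\xi_+$ and $-\cosh\xi_-$ with $\xi_\pm>0$. The product of the roots and the product $D(1)D(-1)=z^2Q^2$ give

$$
\cosh\xi_+\cosh\xi_-=1+\frac{zP}{W},\qquad \sinh\xi_+\sinh\xi_-=\frac{zQ}{W}.
$$

By partial fractions, the integral in (6) is

$$
\frac1W\Big[1-\frac{\sinh\xi_++\sinh\xi_-}{\cosh\xi_++\cosh\xi_-}\Big]=\frac{1-1/y}{W},\qquad y=\coth\frac{\xi_++\xi_-}{2}.
$$

Moreover $y^2-1=2/[\cosh(\xi_++\xi_-)-1]=\alpha\lambda g/z$. We arrive at the closed form

$$
R(q,\tau)=\frac{y+1-g}{y(y+1)},\qquad y=\sqrt{1+\frac{\alpha\lambda g}{z}}, \tag{7}
$$

which extends to $\lambda=0$ by continuity.

## 3. The master equation for the coarse-grained dynamics

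We next compute the logarithmic derivative of $R$ and show that it generates a Markov process. Set

$$
\Delta=\beta-\alpha,\qquad B=\frac{Q+z+\Delta}{2},\qquad E=\frac{Q+z-\Delta}{2},\qquad A=1-g.
$$

Since $Q^2=\Delta^2+z^2+2z(\alpha+\beta)+4\alpha\beta\lambda$, both $B$ and $E$ are positive for all $\lambda\ge0$. We also have $P+Q=2(E+\beta)$ and $4BE=2z(P+Q)+4\alpha\beta\lambda$. Therefore

$$
g=\frac{\beta}{E+\beta},\qquad A=\frac{E}{E+\beta},\qquad y^2=\frac{AB}{z}. \tag{8}
$$

From $\tau\partial_\tau=-2z\partial_z$ and $\partial_zQ=P/Q$ we obtain

$$
\tau\partial_\tau A=-\frac{2zg}{Q},\qquad \tau\partial_\tau y=\frac{Q+z}{Q}\,\frac{y^2-1}{y}.
$$

Equation (8) also gives

$$
\frac{y^2-1}{y}\Big[\frac1{y+A}-\frac1y-\frac1{y+1}\Big]=-1+\frac{g+z(y+1)/B}{y+A}.
$$

Differentiating (7) and using $Q+z-B=E$, we find

$$
\tau\partial_\tau\ln R=\Phi-1,\qquad \Phi=\frac{g}{y+A}+\frac{zE}{QB}\Big(1+\frac{g}{y+A}\Big). \tag{9}
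$$

We claim that, at fixed $z$, $\Phi$ is completely monotone (CM) in $\lambda\in(0,\infty)$. This means that it is the Laplace transform of a positive measure. We use the following standard facts [18], where a Bernstein function is a positive function with a CM derivative.

- Sums and products of CM functions are CM.
- Sums and compositions of Bernstein functions are Bernstein.
- A CM function of a Bernstein function is CM. In particular, the reciprocal of a Bernstein function is CM.

The functions $Q,B,E,A$ are Bernstein in $\lambda$, and $g$ is CM. Both factors in

$$
y+A=\sqrt A\,\big(\sqrt{B/z}+\sqrt A\big) \tag{10}
$$

are Bernstein, so $g/(y+A)$ is CM.

*The case $z\ge\Delta$.* Here

$$
\frac{E}{QB}=\frac1{2B}\Big(1+\frac{z-\Delta}{Q}\Big)
$$

is CM, and the claim follows from (9). This covers all times when $2J\le\omega$.

*The case $z<\Delta$.* Put $\ell=(\Delta-z)/2$, so that $0<\ell<\Delta<\beta$, $Q=2(E+\ell)$ and $B=E+\Delta$. By (8)–(10), $\Phi=\Xi/(\sqrt{B/z}+\sqrt A)$ with

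$$
\Xi=\frac{1}{\sqrt{E(E+\beta)}}\Big[\beta+\frac{zE(E+\beta)}{2(E+\ell)(E+\Delta)}\Big]+\frac{\sqrt z\,E}{2(E+\ell)\sqrt{E+\Delta}}.
$$

It suffices to show that $\Xi$ is CM as a function of $E\in(0,\infty)$. Define

$$
\gamma=\frac{z(\beta-\ell)}{\Delta+z}>0,\qquad \gamma'=\beta+\frac z2-2\gamma .
$$

Partial fractions give $\Xi=\Xi_1+\Xi_2+\Xi_3$, where

$$
\begin{aligned}
\Xi_1&=\frac{z\alpha\Delta}{(\Delta+z)(E+\Delta)\sqrt{E(E+\beta)}}+\frac{\sqrt z}{2\sqrt{E+\Delta}},\\
\Xi_2&=\frac{\gamma}{\sqrt{E+\beta}}\cdot\frac1{\sqrt E}\Big(2-\frac{\ell}{E+\ell}\Big),\\
\Xi_3&=\frac{\gamma'}{\sqrt{E(E+\beta)}}-\frac{\sqrt z\,\ell}{2(E+\ell)\sqrt{E+\Delta}}.
\end{aligned}
$$

The term $\Xi_1$ is a sum of products of CM functions.

In $\Xi_2$ the first factor is CM. The remaining factor has inverse Laplace transform

$$
\frac1{\sqrt\pi}\Big[\frac2{\sqrt r}-\ell\int_0^re^{-\ell(r-w)}\frac{dw}{\sqrt w}\Big].
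$$

The two functions under the integral are monotone in opposite directions. Chebyshev's integral inequality bounds the integral by $r^{-1}\cdot\ell^{-1}\cdot2\sqrt r$, so the bracket is nonnegative.

For $\Xi_3$, note first that

$$
\gamma'\ge\frac z2+\frac{2\ell\beta}{\Delta+z}\ge2\sqrt{\frac{z\ell\beta}{\Delta+z}} .
$$

The inverse transform of the first term of $\Xi_3$ is therefore

$$
\frac{\gamma'}{\pi}\int_0^\beta\frac{e^{-wr}\,dw}{\sqrt{w(\beta-w)}}\ \ge\ \frac{2\gamma'}{\pi}\sqrt{\frac\ell\beta}\,e^{-\ell r}\ \ge\ \frac4\pi\,\ell\sqrt{\frac{z}{\Delta+z}}\,e^{-\ell r},
$$

where we kept only $w\le\ell$. The inverse transform of the subtracted term is

$$
\frac{\sqrt z\,\ell}{2}e^{-\ell r}\int_0^r\frac{e^{-(\Delta-\ell)w}}{\sqrt{\pi w}}\,dw\ \le\ \frac1{\sqrt2}\,\ell\sqrt{\frac z{\Delta+z}}\,e^{-\ell r}.
$$

Since $4/\pi>1/\sqrt2$, $\Xi_3$ is CM. This proves the claim.

We can now write $\Phi=\int e^{-r\lambda}d\Pi_\tau(r)$. The positive measure $\Pi_\tau$ is finite because $\Phi$ is continuous at $\lambda=0$. With the modified Bessel functions $I_j$,

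$$
e^{-r\sin^2(q/2)}=e^{-r/2}\sum_jI_j(r/2)\,e^{iqj}.
$$

The Fourier coefficients $\phi_j=\phi_{-j}$ of $\Phi$ are thus nonnegative and summable. A subscript $0$ on $g$ or $Q$ will mean $\lambda=0$. Since $R(0,\tau)=1-g_0/2$,

$$
\kappa:=1-\sum_j\phi_j=-\tau\partial_\tau\ln R(0,\tau)=\frac{2zg_0}{Q_0(2-g_0)}>0 .
$$

Transforming (9) back to real space gives our first result.

**Result 1.** *On the infinite chain, for all $\omega,J,\tau>0$ and every initial profile,*

$$
\tau\frac{d\bar m_n}{d\tau}=\sum_{j\ne0}\phi_j(\tau)\,(\bar m_{n+j}-\bar m_n)-\kappa(\tau)\,\bar m_n, \tag{11}
$$

*with $\phi_j\ge0$ and $\kappa>0$ independent of the initial state.*

This is the equation for the mean magnetization of classical spins that exchange at distance $j$ with rate $\phi_j/\tau$ and flip with rate $\kappa/2\tau$.

## 4. Growth of the total correlation

Integrating (11) between $\tau_1<\tau_2$ gives

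$$
\bar m(\tau_2)=\frac{R(0,\tau_2)}{R(0,\tau_1)}\;K*\bar m(\tau_1), \tag{12}
$$

where $K$ is a probability distribution on $\mathbb Z$ and the prefactor is less than one. Letting $\tau_1\to0$ shows that $|\bar m_n(\tau)|\le R(0,\tau)<1$.

Since $\mathcal S$ is even and concave, (12) implies

$$
\mathcal S(\bar m_n(\tau_2))\ge\sum_jK_j\,\mathcal S(\bar m_{n-j}(\tau_1)).
$$

Averaging over long intervals shows that the upper and lower densities of one-site entropy never decrease, whatever the profile. The same holds for any even concave function in place of $\mathcal S$.

For a profile of period $N$, define the coarse-grained total correlation per period,

$$
\mathbf C_\tau=\sum_{n=0}^{N-1}\big[\mathcal S(\bar m_n(\tau))-\mathcal S(m_n)\big]. \tag{13}
$$

The subtracted sum is the conserved entropy of the full state. We use the same definition on a ring. There $\mathbf C(t)$ is the relative entropy from $\rho(t)$ to the closest product state, while $\mathbf C_\tau$ is the smallest time-averaged relative entropy to one fixed product state.

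Put $X_n=\operatorname{artanh}\bar m_n=-\mathcal S'(\bar m_n)$. Equation (11) and the symmetry of $\phi_j$ give

$$
\tau\frac{d\mathbf C_\tau}{d\tau}=\frac12\sum_{n,j}\phi_j(\bar m_{n+j}-\bar m_n)(X_{n+j}-X_n)+\kappa\sum_n\bar m_nX_n\ \ge\ \kappa\sum_n\bar m_n^2 . \tag{14}
$$

Each term is a flux times its conjugate force, as in the entropy production of stochastic thermodynamics [19]. Since $R>0$ in every mode, the right side vanishes only for the maximally mixed initial state.

To find the end point, note that $g\ge\beta/P$ for $\lambda\le1$. For $q\neq0$ this gives

$$
R\le\frac1y\le\frac1\tau\sqrt{\frac{P}{\alpha\beta\lambda}}\longrightarrow0 .
$$

For the uniform mode, $P+Q_0\to2\max(\alpha,\beta)$, so that

$$
R(0,\tau)\to\chi=\begin{cases}1-2J^2/\omega^2,&2J<\omega,\\ 1/2,&2J\ge\omega.\end{cases} \tag{15}
$$

This is the known nonergodic limit of the magnetization [17]. If $m_*$ is the mean of the initial profile, every $\bar m_n$ tends to $\chi m_*$. By concavity, a uniform profile has the largest total correlation at a given number of excitations.

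**Result 2 (H theorem).** *On the infinite chain, for all $\omega,J>0$ and every periodic profile that is not identically zero, $d\mathbf C_\tau/d\tau>0$ for all $\tau>0$. As $\tau\to\infty$,*

$$
\mathbf C_\tau\ \uparrow\ N\mathcal S(\chi m_*)-\sum_{n=0}^{N-1}\mathcal S(m_n),
$$

*which is the maximum allowed by the asymptotic number of excitations $N(1+\chi m_*)/2$.*

The XX chain of Ref. [2] follows in the same way. There $\hat G_q=\mathsf J_0(4Jt\sin\frac q2)$, where $\mathsf J_j$ denotes a Bessel function. This gives $R=(1+16J^2\tau^2\lambda)^{-1/2}$ and $\Phi=R^2$, which is CM. Equation (11) then holds with $\kappa=0$, and $\mathbf C_\tau$ is nondecreasing.

## 5. The finite ring before and after the recurrences

Consider a configuration on a ring of $N$ sites. We mark ring quantities by $(N)$ and compare them with the periodic extension of the same configuration to the infinite chain.

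Set $u=2\Lambda\tau$ and $\zeta=8J^2\tau^2/(1+u^2)$. Expanding $R(0,\tau)$ at small $\tau$ gives $\int\nu^2d\mu_0=8J^2$. Equation (5) then yields

$$
1-R(0,\tau)\ge\zeta,\qquad \kappa\ge\frac{2\zeta}{1+u^2},\qquad R(q,\tau)\ge\frac1{1+u^2}.
$$

By (14) and Parseval's identity, the infinite chain satisfies

$$
\tau\frac{d\mathbf C_\tau}{d\tau}\ge\frac{2N\zeta}{(1+u^2)^3}. \tag{16}
$$

The coefficient of $t^j$ in the integrand of (3) is a trigonometric polynomial in $k$ of degree at most $j$. The $N$-point average is therefore exact for $j<N$. Taylor's remainder for the cosine in (4) gives, for each integer $1\le\theta\le N$,

$$
|\hat G^{(N)}_q-\hat G_q|\le2\min\Big\{1,\frac{(2\Lambda t)^N}{N!}\Big\}\le2\Big(\frac{2e\Lambda t}{N}\Big)^\theta .
$$

The weight $e^{-t/\tau}/\tau$ and its image under $\tau\partial_\tau$ are both bounded in modulus by $e^{-t/2\tau}/\tau$. Hence $|R^{(N)}-R|$ and $|\tau\partial_\tau(R^{(N)}-R)|$ are both at most

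$$
\eta=4\,(2e\theta u/N)^\theta .
$$

In the Euclidean norm, the two profiles thus differ by at most $\eta\sqrt N$, and so do their images under $\tau\partial_\tau$. Each profile has norm at most $\sqrt N$, and by (5) its image has norm at most $\sqrt N/2$.

Suppose that $\eta\sqrt N\le\zeta/2$. Both profiles then lie in $|m|\le1-\zeta/2$, where $\operatorname{artanh}$ has Lipschitz constant at most $2/\zeta$. From $\tau\partial_\tau\mathbf C_\tau=-\sum_nX_n\,\tau\partial_\tau\bar m_n$ we get

$$
\big|\tau\partial_\tau(\mathbf C^{(N)}_\tau-\mathbf C_\tau)\big|\le3N\eta/\zeta . \tag{17}
$$

Choose $\theta=\lceil7\ln N\rceil$ and $\tau\le N/(250\Lambda\ln N)$. For large $N$ we have $2e\theta u/N\le1/e$, so

$$
\eta\le4(2e\theta u/N)^4e^{4-\theta}=O(u^4N^{-11}\ln^4N).
$$

Also $1+u^2\le N^2$, so

$$
\zeta\ge\frac{2J^2}{\Lambda^2}\frac{u^2}{N^2},\qquad \frac{\zeta^2}{(1+u^2)^3}\ge\frac{4J^4}{\Lambda^4}\frac{u^4}{N^{10}}.
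$$

For large $N$, uniformly in this range of $\tau$, the supposition holds and the error (17) is smaller than the lower bound (16).

We turn to $\tau\to\infty$, where $R^{(N)}$ tends to the weight of zero frequency in (4). For $q=0$ this weight $\chi_N$ is a Riemann sum converging to $\chi$. For $q\ne0$, the condition $\varepsilon_k=\varepsilon_{k+q}$ requires $\sin(k+q/2)=0$, so the weight is at most $2/N$. Therefore

$$
\sum_n\big[\bar m_n(\infty)-\chi_Nm_*\big]^2\le4/N .
$$

The constrained maximum is $\mathbf C_{\max}=N\mathcal S(\chi_Nm_*)$. The deficit from it is the sum of the relative entropies between the probabilities $p_n=(1+\bar m_n)/2$ and their mean $p$. Each of these is at most $(p_n-p)^2/[p(1-p)]$.

**Result 3.** *There is an $N_0$, depending only on $J/\omega$, such that every configuration on a ring with $N\ge N_0$ satisfies*

$$
\frac{d\mathbf C^{(N)}_\tau}{d\tau}>0\quad\text{for}\quad0<\tau\le\frac{N}{250\,\Lambda\ln N},
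\qquad
0\le\mathbf C_{\max}-\mathbf C^{(N)}_\infty\le\frac{4}{N(1-\chi_N^2)} .
$$

The range of monotonicity is within a logarithmic factor of the recurrence time. The relative distance from the maximum is $O(N^{-2})$.

For the state of Ref. [1], with one excited site, $m_*=-1+2/N$. The asymptotic number of excitations is

$$
\frac{1+\chi_N}{2}+(N-1)\frac{1-\chi_N}{2}.
$$

The first term tends to the value $3/4$ or $1-J^2/\omega^2$ used there as the constraint. The second term is absent there because Eq. (5) of Ref. [1] keeps the evolved state in the one-excitation sector, whereas (1) creates pairs on every bond. The maximum is consequently extensive, rather than of order $\ln N$:

$$
\lim_{N\to\infty}\frac{\mathbf C_{\max}}N=\begin{cases}h(J^2/\omega^2),&2J<\omega,\\ h(1/4),&2J\ge\omega.\end{cases} \tag{18}
$$

For this state we can also average $\mathbf C(t)$ itself, which is the order of operations used in Ref. [1]. By (2), with ring quantities throughout, site $n$ has excitation probability $(1-\hat G_0)/2+G_n$. The inequality $|h(p)-h(p')|\le h(|p-p'|)$ [20], concavity and $\sum_n|G_n|\le1$ give

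$$
\big|\mathbf C(t)-N\mathcal S(\hat G_0(t))\big|\le Nh(1/N)\le1+\ln N .
$$

Now use the expansion

$$
\mathcal S(m)=\ln2-\sum_{l\ge1}\frac{m^{2l}}{2l(2l-1)} .
$$

Each power $\hat G_0^{2l}$ is the cosine transform of a probability measure. Its exponential average has the form (5) and is nonincreasing in $\tau$. Hence the exponential average of $\mathbf C(t)/N$ stays within $(1+\ln N)/N$ of a nondecreasing function of $\tau$. This holds for all times, including those after the recurrences.

## 6. The failure of narrow time windows

One may ask whether a sharper clock would suffice. Call a family of averaging windows *narrow* if the readout time divided by its nominal value $t$ tends to $1$ in probability as $t\to\infty$. This includes no averaging, any box of width $o(t)$, and in particular the short window of Ref. [1].

On the infinite chain take $m_n=\cos qn$ with $q=2\pi/N$, so that $m_n(t)=\hat G_q(t)\cos qn$. Put $t=w/q$ in (4) and let $q\to0$. Then $(\varepsilon_{k+q}-\varepsilon_k)/q\to d\varepsilon_k/dk$ boundedly almost everywhere. The first term converges by dominated convergence. The second tends to zero by the Riemann–Lebesgue lemma, since $d\varepsilon_k/dk\ne0$ almost everywhere. Hence $\hat G_q(w/q)$ converges to a continuous function $F(w)$, uniformly on compact subsets of $w>0$.

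We identify $F$ from its Laplace transform. Let $v=\min(\omega,2J)$ and $g_*=\min(1,4J^2/\omega^2)$. Equation (7) gives

$$
\lim_{q\to0}R(q,\vartheta/q)=\frac{1-g_*}{\sqrt{1+v^2\vartheta^2}}+\frac{g_*}{1+\sqrt{1+v^2\vartheta^2}} .
$$

By uniqueness of the Laplace transform,

$$
F(w)=(1-g_*)\,\mathsf J_0(vw)+g_*\frac{\mathsf J_1(vw)}{vw}.
$$

We have $F(0)=\chi>0$. The tabulated values $\mathsf J_0(5)\approx-0.178$ and $\mathsf J_1(5)\approx-0.328$ give $F(5/v)<-0.065$. Thus $F$ vanishes at some $w_0\in(0,5/v)$.

For a narrow window, the mean one-site entropy at $t=w_0/q$ tends to $\ln2$. At the later time $t=5/(vq)$ it is at most $\ln2-F(5/v)^2/4+o(1)$, because $\mathcal S(m)\le\ln2-m^2/2$. Both statements hold whether one averages the one-site states or their entropies.

**Result 4.** *For all $\omega,J>0$, every narrow family of windows and all large $N$, the total correlation of the state $m_n=\cos(2\pi n/N)$ falls by more than $10^{-3}$ per site between two times. This holds in either order of averaging.*

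An H theorem valid for all the states of Result 2 therefore needs a window whose relative width does not tend to zero.

## 7. Conclusion

With an exponentially distributed readout time, the one-site states of the isolated Ising chain follow an exact classical master equation in both phases and at the critical point. The associated total correlation increases strictly, its production has the usual flux–force form, and it converges to the constrained maximum. This replaces the approximate growth observed for one initial state by a theorem for every configuration, and it corrects the value of the maximum.

The proof uses the free-fermion solution and initial states that are diagonal in $\sigma^z$. It does not cover nonintegrable chains. On a finite ring we have not decided whether strict monotonicity persists beyond times of order $N/\ln N$.
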